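\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Specialization over cyclotomic fields]{Specializations of elliptic surfaces and abelian schemes over cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\kc}{k^{\mathrm{c}}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\h}{\hat{h}}
\newcommand{\hF}{h_{\mathrm{F}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}

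\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Consider an elliptic surface with non-constant $j$-invariant, or more generally a one-parameter family of abelian varieties with no constant part, over a number field $k$. Let $\kc$ be the field generated over $k$ by all roots of unity. We prove that the specialization map is injective at all but finitely many parameters of bounded degree over $\kc$. For such parameters of bounded height, we bound the divisibility of the specialized sections by all primes at once. Both results come from a uniform version of theorems of Ribet and of Baker and Silverman. For an abelian variety over $\Qab$, the torsion is bounded above, and the canonical height of non-torsion points is bounded below, in terms of the dimension and the Faltings height alone.
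\end{abstract}

\maketitle

\section{Introduction}

Let $\Es\rightarrow C$ be an elliptic surface with non-constant $j$-invariant, over a number field $k$. Evaluating sections at a point $t$ of good reduction gives a homomorphism $\sigma_t$ from the group of sections to the fibre $\Es_t$. One would like to know how much of the group survives. Can independent sections become dependent, and can an indivisible section become divisible? The basic result on the first question is the following.

\begin{thm}[Silverman \cite{sil83}]
The points $t\in C(\kbar)$ at which $\sigma_t$ is not injective have bounded height. In particular, only finitely many of them have degree at most $D$ over $k$, for any given $D$.
\end{thm}

On the second question, Silverman \cite{sil85} showed, for surfaces over $\PP^1_\QQ$, that the cokernel of $\sigma_t$ in $\Es_t(\QQ)$ is torsion-free for infinitely many $t\in\QQ$. Ingram \cite{ingram} fixed a prime $\ell$ and a section $P$, and bounded the number of points $Q$ of bounded degree with $\ell^nQ=P_t$ for some $n$, uniformly over all $t$ of bounded degree. Over a fixed number field, a bound for all primes at once follows from Lang's height conjecture. It therefore follows from Szpiro's conjecture \cite{hs}, and from Vojta's conjecture, of which proofs have just been announced (see \cite{openai} and the account in \cite{levin}). We make no use of these.

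These finiteness results concern points of bounded degree over $\QQ$. Our purpose is to show that the degree may instead be measured over the cyclotomic closure
\[\kc=k(\mu_\infty)=k\Qab.\]
Northcott's theorem is false over this field, and the Mordell conjecture is not known there.

We work in any dimension. Let $C/k$ be a smooth, projective, geometrically irreducible curve, and let $h\geq 1$ be a Weil height on $C$ for a divisor of degree one. Let $\As\rightarrow U$ be an abelian scheme over a non-empty open subset of $C$. We assume that it has \emph{no constant part}, meaning that the $\kbar(C)/\kbar$-trace of its generic fibre is zero. The group $\Lambda$ of sections defined over $\kbar$ is then finitely generated. A symmetric, relatively ample line bundle gives canonical heights $\h$ on $\Lambda$ and $\h_t$ on each fibre.

\begin{theorem}\label{inject}
For every $D\geq 1$ there is a $c>0$ with the following property. For all but finitely many $t\in U(\kbar)$ with $[\kc(t):\kc]\leq D$, the map $\sigma_t:\Lambda\rightarrow\As_t(\kbar)$ is injective, and
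\[\h_t(P_t)\geq c\,h(t)\,\h(P)\qquad\text{for all }P\in\Lambda.\]
\end{theorem}

For example, a section of infinite order on $\Es$ becomes torsion at infinitely many algebraic parameters, but only finitely many of these lie in $\kc$. Theorem~\ref{inject} also proves Zhang's conjecture \cite{zhang} on specializations of small height, for parameters of bounded degree over $\kc$.

The next result is an analogue of Ingram's theorem, with the powers of $\ell$ replaced by all positive integers.

\begin{theorem}\label{divide}
Let $P\in\Lambda$, let $\Lambda_0\subseteq\Lambda$ be a subgroup, and let $B, D\geq 1$. There is an integer $M\geq 1$ such that the following hold for every $t\in U(\kbar)$ with $h(t)\leq B$.
\begin{enumerate}
\item There are at most $M$ points $Q\in\As_t(\kbar)$ such that $[\kc(t,Q):\kc]\leq D$ and $nQ=P_t$ for some $n\geq 1$.
\item If $Q\in\As_t(\kbar)$ has $[\kc(t,Q):\kc]\leq D$, and some positive multiple of $Q$ lies in $\sigma_t(\Lambda_0)$, then $MQ\in\sigma_t(\Lambda_0)$.
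\end{enumerate}
\end{theorem}

Ingram observes that, for rational parameters, the cokernel of $\sigma_t$ can have torsion infinitely often. At roots of unity the situation is better.

\begin{theorem}\label{roots}
Suppose that $C=\PP^1$ and $0\in U$, and let $\Lambda^{\mathrm c}$ be the group of sections defined over $\kc$. For all but finitely many roots of unity $\zeta$, the map
\[\sigma_\zeta:\Lambda^{\mathrm c}\longrightarrow\As_\zeta(\kc)\]
is injective and has torsion-free cokernel.
\end{theorem}

All three theorems are deduced from our main result, which makes no reference to a family. Write $\hF$ for the stable Faltings height.

\begin{theorem}\label{main}
For any $g, D, B\geq 1$ there are $M\geq 1$ and $\epsilon>0$ with the following property. Let $F$ be an extension of $\Qab$ of degree at most $D$. Let $A/F$ be an abelian variety of dimension $g$ with $\hF(A)\leq B$, and let $L$ be a symmetric ample line bundle on $A$. Then
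\[\#A(F)_{\mathrm{tors}}\leq M,\]
and $\h_L(Q)\geq\epsilon$ for every $Q\in A(F)$ of infinite order.
\end{theorem}

For one fixed abelian variety $A/k$, Ribet \cite{ribet} proved that $A(\kc)_{\mathrm{tors}}$ is finite. Baker and Silverman \cite{bs} proved a lower bound for the heights of the non-torsion points of $A(k^{\mathrm{ab}})$. Ferraguti and Pagano \cite{fp} have recently proved such a bound for the canonical height of a fixed dynamical system. When $A$ varies, the bounds coming from transcendence theory, such as Masser's \cite{masser}, depend on the degree of a number field of definition. The point of Theorem~\ref{main} is that this degree does not appear. There are infinitely many $A$ to consider, for instance all elliptic curves whose $j$-invariant is a root of unity.

Two other results are close to Theorem~\ref{inject}. Ostafe, Sha, Shparlinski and Zannier \cite{ossz} treat the corresponding problem for curves in a torus. For elliptic surfaces, injectivity at all but finitely many roots of unity follows from work of Barroero and Capuano \cite{bc}.

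\begin{remark}
We do not make the constants effective, and we do not remove the dependence on $B$ in Theorems~\ref{divide} and \ref{main}. Thus Theorem~\ref{divide} does not contain Ingram's theorem, which has no restriction on the height of $t$. Theorems~\ref{inject} and \ref{roots} need no hypothesis on heights.
\end{remark}

Two of the hypotheses deserve comment. Theorem~\ref{inject} is false for constant families. Indeed, if $P_0\in E(k)$ has infinite order, then the diagonal section of $E\times E\rightarrow E$ and the constant section $P_0$ become dependent at every $t\in\ZZ P_0$. Also, the torsion bound in Theorem~\ref{main} is false with $k^{\mathrm{ab}}$ in place of $\Qab$, because of complex multiplication.


\section{Notation and outline of the argument}\label{outline}

If $v$ is a place of $\QQ$, then $w\mid v$ denotes an embedding $\Qbar\rightarrow\Qbar_v$, with absolute value $|\cdot|_w$. Every function of $w$ that we use depends only on the restriction of $w$ to some number field, and $\EE_v$ denotes its average over the embeddings of that field into $\Qbar_v$. For a vector $x$, let $|x|_w=\max_i|x_i|_w$, so that the Weil height is $h(x)=\sum_v\EE_v\log|x|_w$. On projective space we use the distance
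\[\dist_w(x,y)=\frac{\max_{i,j}|x_iy_j-x_jy_i|_w}{|x|_w|y|_w}.\]
For finite $w$ this is an ultrametric, bounded by $1$. We write $x^{(a)}$ for the point whose coordinates are the $a$th powers of those of $x$.

We will use four standard facts.
\begin{enumerate}
\item[(H1)] Let an abelian scheme over a quasi-projective variety $S$ be embedded in $\PP^m\times S$ by a line bundle which is symmetric on the fibres. As $s$ runs over a subset of $S(\Qbar)$ of bounded height, the Faltings height of the fibre is bounded, and so is the difference between the canonical and Weil heights on the fibre \cite{faltings, pazuki, sil83}.
\item[(H2)] On the moduli space of principally polarized abelian varieties with level $3$ structure, a set of bounded Faltings height has bounded Weil height \cite{faltings, pazuki}.
\item[(H3)] The Faltings height is bounded below in terms of the dimension (see the appendix of \cite{gr} for Bost's explicit bound).
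\item[(H4)] If $\varphi:A\rightarrow A'$ is an isogeny of semistable abelian varieties over a number field, then
\[\hF(A')=\hF(A)+\tfrac12\log\deg\varphi+\sum_{v\neq\infty}\EE_v\log|\det\varphi^*|_w,\]
where $\varphi^*$ is the induced map on invariant differentials of the N\'eron models \cite[Lemma~5]{faltings}.
\end{enumerate}

Here is the idea of the proof of Theorem~\ref{main}. Suppose that $A$ and $P$ are defined over $\QQ(\mu_N)$, and that $P$ has very large order and very small height. Fix a prime $p$. As in the work of Amoroso and Dvornicich \cite{ad}, there is an automorphism $\tau$ of $\QQ(\mu_N)$ which, at every place above $p$, is close to the identity (if $p\mid N$) or to the $p$th power map (if $p\nmid N$). For a fixed $A$, one would now combine $P$ and its conjugates by the group law. That is impossible here, because $P^\tau$ lies on the different variety $A^\tau$.

Instead we consider the multiples of $(P,P^\tau)$ in $A\times A^\tau$. Passing to a limit of counterexamples (Section~\ref{limit}), we may speak of the algebraic subgroup $Z$ which they fill out. These multiples lie $p$-adically near the diagonal, or near the graph of Frobenius. In Section~\ref{det} we show that the same is essentially true of their translates by torsion points of $Z$. A torsion point in the kernel of either projection of $Z$ is then so near the origin that dividing by it lowers the Faltings height by about $\frac12\log p$ (Section~\ref{local}). For large $p$ this contradicts (H3), and so $Z$ is the graph of an isomorphism. In Section~\ref{mainproof} we see that this is absurd. If $p\mid N$ it means that $N$ was not minimal, and if $p\nmid N$ it makes Frobenius close to an isomorphism. Section~\ref{apps} contains the proofs of Theorems~\ref{inject}, \ref{divide} and \ref{roots}.


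\section{Passing to the limit}\label{limit}

We use an ultraproduct, in the spirit of \cite{gvf}, although nothing from that theory is needed. Fix a non-principal ultrafilter on the positive integers. The phrase `almost all $n$', and the symbol $\lim$, refer to this ultrafilter.

Let $\Omega$ be the field of sequences $(x_n)$ in $\Qbar$, two sequences being identified if they agree for almost all $n$. It is algebraically closed. An $\Omega$-point $x$ of a scheme of finite type over $\ZZ$ is the same as a sequence of $\Qbar$-points $x_n$, given for almost all $n$. A finite system of polynomial equations and inequations holds in $\Omega$ just if it holds for almost all $n$.

Let $\Omega_b\subseteq\Omega$ consist of the sequences of bounded height. This is an algebraically closed subfield, because roots of polynomials of bounded degree and height have bounded height. Let $\KK\subseteq\Omega_b$ be the subfield of sequences of bounded height in $\Qab$.

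For $x\in\PP^m(\Omega_b)$, put $h(x)=\lim h(x_n)$. A morphism $\varphi$ of projective varieties over $\Omega_b$ is given by finitely many systems of forms with coefficients in $\Omega_b$, so $h(\varphi(x))\ll h(x)+1$. We call a point $P$ on an abelian variety over $\Omega_b$ \emph{small} if $h(jP)$ is bounded for $j\in\ZZ$. This does not depend on the projective embedding.

\begin{lemma}\label{reduction}
Suppose that Theorem~\ref{main} is false. Then there are a finitely generated field $K\subseteq\KK$, a non-zero polarized abelian variety $(A,\lambda)$ over $K$, and a point $P\in A(K)$, such that:
\begin{enumerate}
\item $P$ is small;
\item $\ZZ P$ is Zariski dense in $A$;
\item if $\iota:K\rightarrow\Omega$ is an embedding, and $(A,\lambda,P)^\iota\cong(A,\lambda,P)$ over $\Omega$, then $\iota$ is the inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
A bound for the orders of the torsion points gives a bound for their number. So for some $g$, $D$, $B$, and every $n$, there are $F_n$, $A_n$, $L_n$ as in the theorem, and a point $P_n\in A_n(F_n)$ whose order exceeds $n$ (or is infinite) and whose canonical height is less than $1/n$.

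By Zarhin's trick \cite{zarhin}, $(A_n\times A_n^\vee)^4$ has a principal polarization which restricts, on one factor $A_n$, to the polarization given by $L_n$. Its Faltings height is $8\hF(A_n)$, since duality preserves $\hF$ \cite{raynaud}. We may therefore suppose that the $A_n$ are principally polarized. After increasing $D$, we may suppose that they have level $3$ structures. The $P_n$ are then points of the universal abelian scheme, of bounded degree over $\Qab$. By (H2) and (H1), they define an abelian variety $A$ over $\Omega_b$ and a small point $P$ on it. This point has infinite order.

Suppose that $\alpha\in\Omega_b$, and that the $\alpha_n$ have bounded degree over $\Qab$. Their minimal polynomials have coefficients of bounded height, and so define a polynomial over $\KK$. Its roots are the sequences $(\iota_n\alpha_n)$ with $\iota_n\in\Gal(\Qbar/\Qab)$. It follows that $(A,P)$ is defined over a finite extension $F$ of $\KK$. Applying the same remark to a primitive element, we see that every $\KK$-embedding of $F$ into $\Omega$ is induced by a sequence $(\iota_n)$, and so preserves heights. Thus all conjugates of $P$ over $\KK$ are small. Replacing $A$ by its Weil restriction, we may take $F=\KK$.

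Now replace $A$ by the identity component of the Zariski closure of $\ZZ P$, and $P$ by a positive multiple which lies in it. This gives (1) and (2). Choose a polarization $\lambda$ over $\KK$. By (2), the triple $(A,\lambda,P)$ has no non-trivial automorphism, even over $\Omega$.

Let $\Xs$ be the quasi-projective $\QQ$-scheme which classifies triples of this dimension and degree, together with a basis of the $3$-torsion. It is the universal abelian scheme over a fine moduli space of \cite[Chapter~7]{git}. The group $G=\GL_{2\dim A}(\ZZ/3\ZZ)$ acts on $\Xs$. The orbits of geometric points are the isomorphism classes of triples, and the stabilizers are their automorphism groups. If $\Xs^\circ$ is the open set on which $G$ acts freely, then the universal triple descends to $\Xs^\circ/G$. Our triple gives a $\KK$-point of $\Xs^\circ/G$. Let $K\subseteq\KK$ be the residue field of its image. The universal triple over $K$ is isomorphic to ours over $\Omega_b$, and it satisfies (3).
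\end{proof}

Until the end of Section~\ref{mainproof} we fix $K$ and $(A,\lambda,P)$ as in Lemma~\ref{reduction}, and write $g=\dim A$. Our aim is to reach a contradiction.


\section{Local estimates and the Faltings height}\label{local}

Embed $A$ in $\PP^m_K$ by a symmetric line bundle, so that the embedding is projectively normal. Duplication is then given on $A$ by a system $\Phi=(\Phi_0,\dots,\Phi_m)$ of quartic forms with no common zero on $A$. We write $\Phi^{j}$ for its $j$th iterate.

Choose coordinates so that the origin is $O=(1:0:\dots:0)$, and so that the tangent space there is $x_{g+1}=\dots=x_m=0$ in the affine coordinates $x_i=X_i/X_0$. Since $A$ is smooth, the ideal $I$ of its affine part contains polynomials
\[G_i=x_i+(\text{terms of degree at least }2),\qquad g<i\leq m,\]
which generate $I$ near $O$. That is, there is a polynomial $W$ with $W(0)=1$ and $WI\subseteq(G_{g+1},\dots,G_m)$.

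Choose a ring $R=\ZZ[s]$, generated by a finite tuple $s$ and with fraction field $K$, over which all of this remains true. In particular, $A$ extends to an abelian scheme in $\PP^m_R$, and $P$ to a section. For a homomorphism $R\rightarrow\Qbar$, sending $s$ to $t$, we write $A_t$ for the fibre and put
\[\delta_w(t)=\begin{cases}c_0\log\max\{1,|t|_w\}&\text{if $w$ is finite,}\\ c_0\log\max\{2,|t|_w\}&\text{if $w$ is infinite.}\end{cases}\]
Here $c_0$ is a large positive integer, depending only on the data just chosen. We take it large enough that the coefficients of $W$ and the $G_i$ specialize to numbers of absolute value at most $e^{\delta_w(t)}$, and that the next lemma holds.

\begin{lemma}\label{norms}
Write $\delta_w=\delta_w(t)$.
\begin{enumerate}
\item On the affine cone over $A_t$, the limit $\|x\|_w$ of $|\Phi^j(x)|_w^{1/4^j}$ as $j\rightarrow\infty$ exists, and
\[e^{-\delta_w}|x|_w\leq\|x\|_w\leq e^{\delta_w}|x|_w,\qquad \h(x)=\sum_v\EE_v\log\|x\|_w.\]
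\item Let $\eta>0$. For all sufficiently large $d$, the forms of degree $d$ on $A$ are spanned by forms $u$ over $R$ which satisfy
\[|u(x)|_w\leq e^{\eta d\delta_w}\|x\|_w^d\]
on the cone over $A_t$, for all $t$ and $w$.
\item For finite $w$ and $x,y\in A_t(\Qbar)$, we have $\dist_w(x-y,O)\leq e^{\delta_w}\dist_w(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Nullstellensatz over $R$ gives $\big|\log|\Phi(x)|_w-4\log|x|_w\big|\leq\delta_w$, and (1) follows by Tate's telescoping sum.

For (2), fix $j$ with $4^{-j}<\eta$. There is an $e_j$ such that every form of degree at least $e_j$ lies, on $A$, in the ideal generated by the coordinates of $\Phi^j$. So the forms of degree $d$ are spanned by products of at most $d/4^j$ such coordinates with a monomial of degree less than $e_j$. By (1), each coordinate of $\Phi^j(x)$ is at most $e^{\delta_w}\|x\|_w^{4^j}$ in absolute value. Each product is therefore at most $e^{(d/4^j+e_j)\delta_w}\|x\|_w^d$.

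For (3), consider the graph $\{(X,Y,X')\}$ of the subtraction map $X'=X-Y$, over $R$. On it, the forms $X'_1,\dots,X'_m$ and the forms $X_iY_j-X_jY_i$ cut out the same closed subscheme. Hence there is an $e$ such that each $(X_{i_1}Y_{i_2}X'_{i_3})^eX'_l$ with $l\geq1$ is, on the graph, a combination of the $X_iY_j-X_jY_i$ whose coefficients are forms over $R$. Now evaluate at coordinate vectors of norm $1$.
\end{proof}

A point of order $p$ can be as close as $p^{-1/(p-1)}$ to the origin at one place above $p$. The next lemma says that, on average over these places, the exponent is at most about half as large.

\begin{lemma}\label{torsion}
Let $p$ be a prime, let $T\in A_t(\Qbar)$ have prime order, and write $\delta_w=\delta_w(t)$. Then $\dist_w(T,O)\geq e^{-\delta_w}p^{-1/(p-1)}$ for each $w\mid p$, and
\[-\EE_p\log\dist_w(T,O)\leq\EE_p\delta_w+\frac{\frac12\log p+\hF(A_t)+c(g)}{p-1},\]
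where $-c(g)$ is the lower bound in \textup{(H3)}.
\end{lemma}

\begin{proof}
Put $\theta_w=\max\{0,-\log\dist_w(T,O)-\delta_w\}$. Work over a number field over which $t$ and $T$ are defined and $A_t$ is semistable. Suppose that $\theta_w>0$ for some $w\mid p$, since otherwise there is nothing to prove. Let $\Ocal$ be the completed valuation ring at such a $w$, and let $\mathcal N/\Ocal$ be the N\'eron model.

Choose $\gamma\in\Ocal$ with $|\gamma|_w=e^{-\delta_w}$. The polynomials $G_i'(x)=\gamma^{-1}G_i(\gamma x)$ and $W(\gamma x)$ have coefficients in $\Ocal$. Let $J=\det(\partial G_i'/\partial x_j)_{i,j>g}$, so that $J(0)=1$. The scheme
\[\mathcal V=\Spec\Ocal\big[x_1,\dots,x_m,(J(x)W(\gamma x))^{-1}\big]\big/(G'_{g+1},\dots,G'_m)\]
is smooth over $\Ocal$, and $x\mapsto\gamma x$ maps its generic fibre into $A_t$. By the N\'eron property, this map extends to $\mathcal V\rightarrow\mathcal N$. The points $O$ and $T$ come from sections of $\mathcal V$ which agree modulo the ideal $\{z:|z|_w\leq e^{-\theta_w}\}$. So they agree modulo this ideal in $\mathcal N$. In particular $T$ is in the kernel of reduction, and so has order $p$.

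The closure $\mathcal G$ of $\langle T\rangle$ in $\mathcal N$ is a finite flat group scheme of order $p$. By Tate and Oort \cite{to},
\[\mathcal G\cong\Spec\Ocal[z]/(z^p-bz),\]
where $b$ divides $p$ and the identity is $z=0$. Since $z(T)^{p-1}=b$ and $|z(T)|_w\leq e^{-\theta_w}$, we get
\[p^{-1}\leq|b|_w\leq e^{-(p-1)\theta_w}.\]
This proves the first claim.

Let $\varphi:A_t\rightarrow A_t/\langle T\rangle$ be the quotient map. Its extension to $\mathcal N$ kills $\mathcal G$, so the cokernel of $\varphi^*$ surjects onto the cotangent space $\Ocal/b\Ocal$ of $\mathcal G$. Hence $|\det\varphi^*|_w\leq e^{-(p-1)\theta_w}$. At all other finite places we have $|\det\varphi^*|_w\leq1$. Now (H3) and (H4) give
\[-c(g)\leq\hF(A_t)+\tfrac12\log p-(p-1)\EE_p\theta_w,\]
which implies the second claim.
\end{proof}

The inclusion $R\subseteq\KK$ gives, for almost all $n$, a homomorphism $R\rightarrow\Qab$, sending $s$ to a tuple $s_n$ of bounded height. From now on, $A_n$ denotes the fibre at $s_n$, and $P_n$ the specialization of $P$. The sums $\sum_v\EE_v\delta_w(s_n)$ are bounded, and by (H1) so are the heights $\hF(A_n)$. Lemma~\ref{norms}(1) gives $j^2\h(P_n)\leq h(jP_n)+O(1)$ for every $j$. As $P$ is small, it follows that
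\begin{equation}\label{small}
\lim\h(P_n)=0.
\end{equation}


\section{Interpolation determinants}\label{det}

Let $N_n$ be the least positive integer such that $\QQ(\mu_{N_n})$ contains the entries of $s_n$. Let $F\subseteq\Omega$ be the field of sequences with $x_n\in\QQ(\mu_{N_n})$, so that $K\subseteq F$. A sequence of elements $\tau_n\in\Gal(\QQ(\mu_{N_n})/\QQ)$ defines an automorphism $\tau$ of $F$. Put
\[y=(P,P^\tau)\in(A\times A^\tau)(F),\]
and let $Z$ be the Zariski closure of $\ZZ y$. It is an algebraic subgroup of $A\times A^\tau$, defined over $F$.

Fix a prime $p$ and an integer $a\geq1$. For a point $z=(x,x')$ of $A_n\times A_n^{\tau_n}$, put
\[\phi_w(z)=\dist_w(x^{(a)},x'),\qquad\text{and let}\qquad\delta_w^*=a\delta_w(s_n)+\delta_w(\tau_ns_n).\]
The following lemma takes the place of the equidistribution theorem of Szpiro, Ullmo and Zhang \cite{suz}, which concerns a fixed abelian variety. Its proof uses interpolation determinants, a device due to Laurent \cite{laurent}.

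\begin{lemma}\label{key}
Let $\rho>0$. Suppose that, for almost all $n$, we have $\phi_w(jy_n)\leq\rho$ for all $j\in\ZZ$ and all $w\mid p$. Let $T\in Z(\Omega)$ be a torsion point, and put
\[\beta_w(T)=\inf_{j\in\ZZ}\phi_w(jy_n+T_n).\]
Then
\[\lim\EE_p\log^+\frac{\beta_w(T)}{\rho\,e^{2\delta_w^*}}=0.\]
\end{lemma}

\begin{proof}
In this proof, a form of \emph{weight $d$} is a bihomogeneous form of bidegree $(ad,d)$. Let $V_d$ be the space of restrictions to $Z$ of the forms of weight $d$ over $\Omega$, and let $r_d=\dim V_d$. For large $d$ this is a polynomial in $d$. So $r_{2d}/r_d$ is bounded, and $\log r_d=O(\log d)$.

We fix coordinate vectors for all points which occur. For $z=(x,x')$, put $\|z\|_w=\|x\|_w^a\|x'\|_w$ and $\h(z)=a\h(x)+\h(x')$. Let $\eta>0$, and let $d$ be large. By Lemma~\ref{norms}(2), $V_d$ has a basis of forms $u_i$ whose specializations satisfy
\[|u_i(z)|_w\leq e^{\eta d\delta_w^*}\|z\|_w^d\]
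on $A_n\times A_n^{\tau_n}$. For a tuple $\mathbf z$ of $r_d$ points, write $[\mathbf z]_d=\det(u_i(z_l))$. For a tuple on $A_n\times A_n^{\tau_n}$, define $\Delta_{d,w}(\mathbf z)$ by
\[\big|[\mathbf z]_d\big|_w=e^{-\Delta_{d,w}(\mathbf z)}\,\kappa_w\,e^{\eta dr_d\delta_w^*}\prod_l\|z_l\|_w^d,\]
where $\kappa_w=r_d!$ for infinite $w$ and $\kappa_w=1$ otherwise. Expanding the determinant shows that $0\leq\Delta_{d,w}(\mathbf z)\leq\infty$. If $[\mathbf z]_d\neq0$, the product formula therefore gives
\begin{equation}\label{product}
\EE_p\Delta_{d,w}(\mathbf z)\leq\sum_v\EE_v\Delta_{d,w}(\mathbf z)\leq r_d\log r_d+c\,\eta dr_d+d\sum_l\h(z_l),
\end{equation}
where $c$ is an upper bound for the sums $\sum_v\EE_v\delta_w^*$. We make the same definitions in weight $2d$.

Both $\ZZ y$ and $\ZZ y+T$ are Zariski dense in $Z$. So we may choose a tuple $\mathbf x$ of $r_{2d}$ points of $\ZZ y$, and a tuple $\mathbf z$ of $r_d$ points of $\ZZ y+T$, such that $[\mathbf x]_{2d}\neq0$ and $[\mathbf z]_d\neq0$. We claim that every form $f$ of weight $1$ satisfies
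\begin{equation}\label{binet}
[\mathbf x]_{2d}\,[\mathbf z]_d\prod_lf(z_l)^d=\sum_{J}\pm[\mathbf x_{J^c},\mathbf z]_{2d}\,[\mathbf x_J]_d\prod_{j\in J}f(x_j)^d,
\end{equation}
where $J$ runs over the subsets of $\{1,\dots,r_{2d}\}$ of size $r_d$, and the signs depend only on $J$. Indeed, let $(\ell_j)$ be the basis of $V_{2d}$ dual to evaluation at the $x_j$. Since $f^du_i\in V_{2d}$, we have
\[f(z_l)^du_i(z_l)=\sum_j\ell_j(z_l)f(x_j)^du_i(x_j).\]
Take determinants by the Cauchy--Binet formula, and note that
\[\det(\ell_j(z_l))_{j\in J,\,l}=\pm[\mathbf x_{J^c},\mathbf z]_{2d}/[\mathbf x]_{2d}.\]
This gives \eqref{binet}.

We may regard \eqref{binet} as an identity between polynomials in the coefficients of $f$. So for almost all $n$ it holds for the specialized points and bases, and for every $f$ over $\Qbar_p$. For almost all $n$, the two determinants on the left also remain non-zero. Fix such an $n$, keeping the same names for the specialized points, and fix $w\mid p$.

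The residue field of $\Qbar_p$ is infinite. Hence there is a linear combination $f$ of the forms $X_i^aY_j-X_j^aY_i$, with integral coefficients, whose absolute value at each $z_l$ is the largest of the absolute values of these forms there. By Lemma~\ref{norms}(1),
\[|f(z_l)|_w\geq\beta_w(T)e^{-\delta_w^*}\|z_l\|_w\qquad\text{and}\qquad|f(x_j)|_w\leq\rho\,e^{\delta_w^*}\|x_j\|_w.\]
Every term of \eqref{binet} has weight $2d$ in each of the points, so their norms cancel, as do the factors involving $\eta$. Using the ultrametric inequality, and the bound $\Delta\geq0$ for each determinant on the right, we obtain
\[dr_d\log^+\frac{\beta_w(T)}{\rho\,e^{2\delta_w^*}}\leq\Delta_{2d,w}(\mathbf x)+\Delta_{d,w}(\mathbf z).\]

Now average over $w$ and apply \eqref{product}. By \eqref{small}, the canonical heights of the $x_j$ and the $z_l$ have limit $0$. Thus
\[\lim\EE_p\log^+\frac{\beta_w(T)}{\rho\,e^{2\delta_w^*}}\leq\frac{r_{2d}\log r_{2d}+r_d\log r_d}{dr_d}+c\,\eta\,\frac{2r_{2d}+r_d}{r_d}.\]
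The left side depends on neither $d$ nor $\eta$. Let $d\rightarrow\infty$, and then let $\eta\rightarrow0$.
\end{proof}


\section{Proof of Theorem~\ref{main}}\label{mainproof}

We first choose the prime. Let $B_1$ bound the heights of the entries of the $s_n$, and let $B_2$ bound $\hF(A_n)+c(g)$. Let $\nu\geq1$ be a multiple of the order of every element of finite order in $\GL_{4g^2}(\ZZ)$. Put $\bar\delta_p=\lim\EE_p\delta_w(s_n)$. The series $\sum_p\bar\delta_p$ converges, while $\sum_p(\log p)/p$ diverges. So there are arbitrarily large primes $p$ with
\begin{equation}\label{goodp}
\bar\delta_p<\frac{\log p}{24p}.
\end{equation}
We fix one which is so large that
\begin{equation}\label{bigp}
p>\max\{2,\nu\},\qquad\frac{\log p}{\nu}>2B_1+\log2,\qquad\frac{\frac12\log p+B_2}{p-1}<\frac{3\log p}{4p}.
\end{equation}

Next we choose $\tau$, $a$ and $\rho$. Write $N=N_n$, and let $\zeta$ be a primitive $N$th root of unity. One of the following two cases holds for almost all $n$.
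\begin{itemize}
\item \emph{The ramified case}, $p\mid N$. Let $\tau_n$ generate $\Gal(\QQ(\mu_N)/\QQ(\mu_{N/p}))$, which is cyclic of order $p$ or $p-1$. Then $\tau_n(\zeta)/\zeta$ is a $p$th root of unity. Put $a=1$ and $\rho=p^{-1/(p-1)}$.
\item \emph{The unramified case}, $p\nmid N$. Let $\tau_n(\zeta)=\zeta^p$. Put $a=p$ and $\rho=p^{-1}$.
\end{itemize}
In both cases $\rho^{1/a}\leq p^{-1/p}$. Also, $\tau_n$ lies in the decomposition group of every place above $p$. So for $w\mid p$ the numbers $\delta_w(s_n)$ and $\delta_w(\tau_ns_n)$ have a common value $\delta_w$, and $\delta_w^*=(a+1)\delta_w$.

For $w\mid p$, we have $|\tau_n(x)-x^a|_w\leq\rho$ for all $x\in\ZZ[\zeta]$, and hence for all $w$-integral $x\in\QQ(\mu_N)$. It follows that
\begin{equation}\label{cong}
\dist_w(Q^{(a)},\tau_nQ)\leq\rho\qquad\text{for all }Q\in\PP^m(\QQ(\mu_N)).
\end{equation}
In particular the hypothesis of Lemma~\ref{key} holds. By the binomial theorem, we also have
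\begin{equation}\label{power}
\max\{\rho,\dist_w(x^{(a)},x'^{(a)})\}=\max\{\rho,\dist_w(x,x')^a\}
\end{equation}
for all $x,x'\in\PP^m(\Qbar)$.

\begin{lemma}\label{graph}
The group $Z$ is the graph of an isomorphism $\psi:A\rightarrow A^\tau$, defined over $F$, with $\psi(P)=P^\tau$.
\end{lemma}

\begin{proof}
Both projections of $Z$ are surjective, by Lemma~\ref{reduction}(2). Since the characteristic is zero, it is enough to show that they are injective. If not, then $Z(\Omega)$ contains a point $T$ of the form $(T',O)$ or $(O,T')$, where $T'$ has prime order.

Let $Q=jP_n$, and let $w\mid p$. By \eqref{cong} and \eqref{power},
\[\max\{\rho,\phi_w(jy_n+T_n)\}=\begin{cases}\max\{\rho,\dist_w(Q+T'_n,Q)^a\}&\text{if }T=(T',O),\\ \max\{\rho,\dist_w(\tau_nQ+T'_n,\tau_nQ)\}&\text{if }T=(O,T').\end{cases}\]
In either case, Lemma~\ref{norms}(3) gives
\[\max\{\rho,\beta_w(T)\}\geq\big(e^{-\delta_w}\dist_w(T_n',O)\big)^a.\]
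On the other hand, Lemma~\ref{key} gives
\[\lim\EE_p\log\max\{\rho,\beta_w(T)\}\leq\log\rho+2(a+1)\bar\delta_p.\]
Combining these and dividing by $a$, we find that
\[-\lim\EE_p\log\dist_w(T_n',O)\geq\frac{\log p}{p}-5\bar\delta_p.\]
The varieties $A_n$ and $A_n^{\tau_n}$ have the same Faltings height. So by Lemma~\ref{torsion} and \eqref{bigp}, the left side is less than $\bar\delta_p+3(\log p)/(4p)$. This contradicts \eqref{goodp}.
\end{proof}

It remains to show that no such isomorphism exists.

\vspace{2mm}
\noindent\textbf{The ramified case}

The automorphism $\tau$ of $F$ has order $e$ equal to $p$ or $p-1$. For $j\geq1$, put
\[\psi_j=\psi^{\tau^{j-1}}\circ\dots\circ\psi^\tau\circ\psi:A\longrightarrow A^{\tau^j}.\]
This isomorphism sends $P$ to $P^{\tau^j}$. In particular $\psi_e$ fixes $P$, and so is the identity.

The group $\Hom_F(A,A^\vee)$ is free of rank at most $4g^2$. Consider its automorphism $\Theta(\mu)=\psi^\vee\circ\mu^\tau\circ\psi$. We have $\Theta^j(\mu)=\psi_j^\vee\circ\mu^{\tau^j}\circ\psi_j$, so $\Theta^e=1$, and hence $\Theta^\nu=1$. Thus $\psi_\nu$ is an isomorphism from $(A,\lambda,P)$ to its conjugate by $\tau^\nu$. By Lemma~\ref{reduction}(3), $\tau^\nu$ fixes $K$ pointwise. So $\tau_n^\nu$ fixes $s_n$ for almost all $n$.

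For such an $n$, let $E=\QQ(\mu_{N/p},s_n)$. The degree of $E$ over $\QQ(\mu_{N/p})$ is at most $\nu<p$, and it exceeds $1$ because $N$ is minimal. So $\tau_n$ does not have order $p$, which means that $p\nmid N/p$. The ramification index of $p$ in $E$ is therefore at most $\nu$.

Let $x$ be an entry of $s_n$ which is moved by $\tau_n$, regarded as a point of $\PP^1(E)$. By \eqref{cong} we have $\dist_w(x,\tau_nx)<1$ for all $w\mid p$, and hence $\dist_w(x,\tau_nx)\leq p^{-1/\nu}$. The distance is at most $1$ at the other finite places, and at most $2$ at the infinite ones. The product formula now gives
\[\frac{\log p}{\nu}-\log2\leq-\sum_v\EE_v\log\dist_w(x,\tau_nx)=2h(x)\leq2B_1,\]
contradicting \eqref{bigp}.

\vspace{2mm}
\noindent\textbf{The unramified case}

The isomorphism $\psi$ is defined over a finitely generated subring of $F$. So it specializes to an isomorphism $\psi_n:A_n\rightarrow A_n^{\tau_n}$ for almost all $n$. The $p^{2g}$ points of $Z[p]$ specialize to the points $(T',\psi_nT')$ with $T'\in A_n[p]$.

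Since $p$ is unramified in $\QQ(\mu_N)$, each $\delta_w$ with $w\mid p$ is either $0$ or at least $\log p$. By \eqref{goodp}, for almost all $n$ we have $\delta_w=0$ for at least half of the $w\mid p$. Fix such a $w$. Then $s_n$ and $\tau_ns_n$ are integral at $w$, so $A_n$ and $A_n^{\tau_n}$ extend to abelian schemes in $\PP^m$ over the valuation ring. On these, $\dist_w$ measures the congruence between sections. Hence translations and $\psi_n$ are isometries.

The special fibre has at most $p^g$ geometric points killed by $p$. So some non-zero $T'\in A_n[p]$ has $\xi=\dist_w(T',O)<1$. By Lemma~\ref{torsion}, $\xi\geq p^{-1/(p-1)}\geq p^{-1/2}$. For $Q=jP_n$, the relations \eqref{cong} and \eqref{power} give
\[\dist_w\big((Q+T')^{(p)},\tau_nQ\big)\leq\max\{p^{-1},\xi^p\}<\xi=\dist_w(\tau_nQ,\tau_nQ+\psi_nT').\]
By the ultrametric property, $\phi_w(jy_n+(T',\psi_nT'))=\xi$ for every $j$. Thus some $T\in Z[p]$ has $\beta_w(T)/\rho\geq p^{1/2}$. Averaging over $w$, we get
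\[\sum_{T\in Z[p]}\EE_p\log^+\frac{\beta_w(T)}{\rho\,e^{2\delta_w^*}}\geq\frac{\log p}{4}\]
for almost all $n$. This contradicts Lemma~\ref{key}, and completes the proof of Theorem~\ref{main}.


\section{The proof of Theorems~\ref{inject}, \ref{divide} and \ref{roots}}\label{apps}

We return to the notation of the introduction. In Theorems~\ref{inject} and \ref{divide} we may enlarge $k$, and so we suppose that all of $\Lambda$ is defined over $k$. Let $q$ and $q_t$ be the quadratic forms on $\Lambda\otimes\RR$ given by $q(P)=\h(P)$ and $q_t(P)=\h_t(P_t)$. Each $q_t$ is positive semi-definite. Because there is no constant part, $q$ is positive definite \cite[Chapter~6]{lang}.

Fix $B$, $D$ and a subgroup $\Lambda_0\subseteq\Lambda$, and consider the $t$ with $h(t)\leq B$. By (H1), the heights $\hF(\As_t)$ are bounded, and $q_t\leq c_1q$ for some constant $c_1>0$. Theorem~\ref{main} gives an $\epsilon>0$ and an integer $M_0\geq1$ such that
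\begin{equation}\label{gap}
[\kc(t,Q):\kc]\leq D\quad\text{and}\quad\h_t(Q)<\epsilon\qquad\text{imply}\qquad M_0Q=O.
\end{equation}
We combine this with the box principle, much as in \cite{masser}. There is a $J$ such that, for every $x\in\Lambda_0\otimes\RR$, there are an integer $1\leq j\leq J$ and a section $P'\in\Lambda_0$ with
\begin{equation}\label{box}
q(jx-P')<\min\{1,\epsilon/(4c_1)\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{inject}]
By \cite[Theorem~B]{sil83}, $q_t/h(t)$ tends to $q$ as $h(t)\rightarrow\infty$. So we may choose $B$ such that $q_t\geq\frac12h(t)q$ whenever $h(t)>B$. Take $\Lambda_0=\Lambda$.

Now let $h(t)\leq B$ and $[\kc(t):\kc]\leq D$. Suppose that some $x\in\Lambda\otimes\RR$ has $q(x)=1$ and $q_t(x)<\epsilon/(4J^2)$. Choose $j$ and $P'$ as in \eqref{box}. The triangle inequality gives
\[0<q(P')<(J+1)^2\qquad\text{and}\qquad q_t(P')<\epsilon.\]
So $P'$ belongs to a fixed finite set of sections of infinite order, and $M_0P'_t=O$ by \eqref{gap}. This leaves only finitely many possibilities for $t$. For all the others,
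\[q_t\geq\frac{\epsilon}{4J^2}\,q\geq\frac{\epsilon}{4J^2B}\,h(t)\,q.\]
This proves the inequality in the theorem. It shows that the kernel of $\sigma_t$ is torsion. Finally, $\sigma_t$ is injective on torsion sections, because $\As[n]$ is finite \'etale over $U$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{divide}]
Let $Q$ be as in (1). By \eqref{gap}, either $M_0Q=O$, or else $n^2\epsilon\leq q_t(P)\leq c_1q(P)$. Each alternative allows only a bounded number of points $Q$.

For (2), suppose that $nQ=P''_t$ with $P''\in\Lambda_0$, and apply \eqref{box} to $x=P''/n$. Then
\[\h_t(jQ-P'_t)=q_t(jx-P')<\epsilon.\]
By \eqref{gap}, $M_0jQ=M_0P'_t$. So any multiple $M$ of $M_0\,J!$ will do.
\end{proof}

For the last theorem, we need a cyclotomic form of Hilbert's irreducibility theorem.

\begin{thm}[Dvornicich and Zannier {\cite[Corollary~1]{dz}}]
Let $f\in\kc[x,y]$ have positive degree in $y$, and suppose that $f(x^n,y)$ is irreducible over $\kc$ for every $n\geq1$. Then $f(\zeta,y)$ is irreducible over $\kc$ for all but finitely many roots of unity $\zeta$.
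\end{thm}

\begin{proof}[Proof of Theorem~\ref{roots}]
Injectivity follows from Theorem~\ref{inject}. Roots of unity have bounded height. So Theorem~\ref{divide}, with $\Lambda_0=\Lambda^{\mathrm c}$, gives an integer $M$ which kills the torsion of all of the cokernels.

Suppose that the cokernel at $\zeta$ has non-trivial torsion. Then there is a point $Q\in\As_\zeta(\kc)$, not in $\sigma_\zeta(\Lambda^{\mathrm c})$, such that $\ell Q=P_\zeta$ for some prime $\ell\mid M$ and some $P\in\Lambda^{\mathrm c}$. We may take $P$ from a fixed set of representatives of $\Lambda^{\mathrm c}/\ell\Lambda^{\mathrm c}$. So only finitely many pairs $(\ell,P)$ occur.

The scheme $[\ell]^{-1}P$ is a finite \'etale cover of $U$ over $\kc$. Let $Y$ be its $\kc$-irreducible component containing $Q$. Then $Y$ has degree at least $2$, since otherwise it would be a section in $\Lambda^{\mathrm c}$ passing through $Q$. The extension $\kc(Y)/\kc(x)$ is unramified at $x=0$, while the Galois extension $\kc(x^{1/n})/\kc(x)$ is totally ramified there. Hence the two are linearly disjoint.

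Let $f(x,y)$ be the minimal polynomial of a primitive element of $\kc(Y)/\kc(x)$ which is integral over $\kc[x]$. We have shown that $f$ satisfies the hypothesis of the theorem above. The point $Q$ gives a root of $f(\zeta,y)$ in $\kc$, so each $Y$ arises for only finitely many $\zeta$. As there are only finitely many $Y$, the theorem follows.
\end{proof}


\begin{thebibliography}{99}

\bibitem{ad} F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem{bs} M.~Baker and J.~H.~Silverman, \emph{A lower bound for the canonical height on abelian varieties over abelian extensions}, Math. Res. Lett. \textbf{11} (2004), 377--396.

\bibitem{bc} F.~Barroero and L.~Capuano, \emph{Unlikely intersections in products of families of elliptic curves and the multiplicative group}, Q. J. Math. \textbf{68} (2017), 1117--1138.

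\bibitem{gvf} I.~Ben Yaacov, P.~Destic, E.~Hrushovski and M.~Szachniewicz, \emph{Globally valued fields: foundations}, preprint, 2024.

\bibitem{dz} R.~Dvornicich and U.~Zannier, \emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.

\bibitem{faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{fp} A.~Ferraguti and C.~Pagano, \emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights}, arXiv:2609.24938.

\bibitem{gr} \'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89} (2014), 343--403.

\bibitem{hs} M.~Hindry and J.~H.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

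\bibitem{ingram} P.~Ingram, \emph{Specializations of elliptic surfaces, and divisibility in the Mordell--Weil group}, arXiv preprint, November 2008.

\bibitem{lang} S.~Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{laurent} M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem{levin} A.~Levin, \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652.

\bibitem{masser} D.~W.~Masser, \emph{Specializations of finitely generated subgroups of abelian varieties}, Trans. Amer. Math. Soc. \textbf{311} (1989), 413--424.

\bibitem{git} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, third edition, Springer, 1994.

\bibitem{openai} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

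\bibitem{ossz} A.~Ostafe, M.~Sha, I.~E.~Shparlinski and U.~Zannier, \emph{On abelian multiplicatively dependent points on a curve in a torus}, Q. J. Math. \textbf{69} (2018), 391--401.

\bibitem{pazuki} F.~Pazuki, \emph{Theta height and Faltings height}, Bull. Soc. Math. France \textbf{140} (2012), 19--49.

\bibitem{raynaud} M.~Raynaud, \emph{Hauteurs et isog\'enies}, Ast\'erisque \textbf{127} (1985), 199--234.

\bibitem{ribet} K.~A.~Ribet, \emph{Torsion points of abelian varieties in cyclotomic extensions}, Enseign. Math. \textbf{27} (1981), 315--319.

\bibitem{sil83} J.~H.~Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem{sil85} J.~H.~Silverman, \emph{Divisibility of the specialization map for families of elliptic curves}, Amer. J. Math. \textbf{107} (1985), 555--565.

\bibitem{suz} L.~Szpiro, E.~Ullmo and S.~Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. \textbf{127} (1997), 337--347.

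\bibitem{to} J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 1--21.

\bibitem{zarhin} Yu.~G.~Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985), 309--321.

\bibitem{zhang} S.~Zhang, \emph{Small points and Arakelov theory}, Doc. Math., Extra Vol. ICM II (1998), 217--225.

\end{thebibliography}

\end{document}
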